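\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\pe}{p^{\varepsilon}}
\newcommand{\fe}{f^{\varepsilon}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal rate for artificial compressibility]{The optimal rate of incompressibility for the artificial compressibility approximation of the Navier Stokes equations in 3-D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order at which the gradient part $Q\ue$ of the velocity vanishes in the artificial compressibility approximation of the Navier Stokes equations on $\R^3$. For weak solutions with bounded initial energy and forces bounded in $L^2_tH^{-1}_x$, the largest possible size of $Q\ue$ in $L^q_tL^s_x$ is comparable to $\e^\gamma$, where $\gamma=\min\{\frac14-\frac1{2s},\frac2{3q}+\frac1s-\frac12\}$. This holds for all $q,s\ge2$ with $\frac2q+\frac3s\ge\frac32$. The best rate is $\e^{1/9}$, in $L^2_tL^{18/5}_x$. The first exponent is attained by acoustic wave packets. The second is attained by a travelling vortex ring of the inviscid approximating system, which we construct.
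\end{abstract}
\subjclass{35Q30, 35L05, 76B47}
\keywords{Navier Stokes equations; artificial compressibility; Strichartz estimates; vortex rings.}
\maketitle

\section{Introduction}
The subject of this paper is the speed at which the artificial compressibility method recovers the constraint $\dive u=0$ when only the energy is under control. The method goes back to Chorin \cite{Ch} and Temam \cite{T69,T01}. It replaces the incompressible Navier Stokes equations by
\begin{equation}\label{AC}
\begin{cases}
\partial_t\ue+\nabla\pe=\Delta\ue-(\ue\cdot\nabla)\ue-\frac12(\dive\ue)\ue+\fe,\\
\e\partial_t\pe+\dive\ue=0,
\end{cases}
\end{equation}
which we study on $\R^3\times[0,T]$. Donatelli and Marcati \cite{DM06} used Strichartz estimates to show that weak solutions of \eqref{AC} converge, up to subsequences, to Leray solutions. The central step of their theorem concerns the gradient part $Q\ue$ of the velocity. For $\fe=0$, the proof of \cite[Proposition 5.3]{DM06} gives
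\begin{equation}\label{old}
\|Q\ue\|_{L^2_tL^s_x}\le C\e^{\frac{6-s}{36s}},\qquad 4\le s<6 .
\end{equation}
We find the optimal form of this estimate. In the same norms our result reads
\begin{equation}\label{new}
\|Q\ue\|_{L^2_tL^s_x}\le C\e^{\min\{\frac{s-2}{4s},\,\frac{6-s}{6s}\}},\qquad 2\le s\le6 .
\end{equation}
In particular, the exponent in \eqref{old} is multiplied by six. The data may be ill prepared, and the forces need only be bounded in $L^2_tH^{-1}_x$. In this class we prove a lower bound of exactly the same order.

The second exponent in \eqref{new} comes from the nonlinearity. A flow of unit energy concentrated at the scale $\e^{1/3}$ has a velocity comparable to the speed of sound $\e^{-1/2}$. To use dispersion all the way down to that scale, we restart Duhamel's formula on short time intervals whose length depends on the frequency. The restarting values are paid for by the dissipation. To show that nothing more can be gained, we construct a finite energy travelling wave of the inviscid version of \eqref{AC} whose divergence does not vanish.

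The use of Strichartz estimates for incompressible limits of weak solutions is due to Desjardins and Grenier \cite{DG}. The analysis of \cite{DM06} was extended to exterior domains in \cite{DM10}, to magnetohydrodynamics in \cite{D12}, and to the Navier Stokes Fourier system in \cite{D10}, where the rate is again \eqref{old}. Suitability of the limit is studied in \cite{DS}. For strong solutions of compressible models, dispersive rates are obtained for instance in \cite{Da,NWZZ}, and the first exponent in \eqref{new} has a counterpart there. For recent error estimates for relaxation systems with artificial compressibility, see \cite{HRZ}. We know of no earlier improvement of \eqref{old}, and of no lower bound, for weak solutions of \eqref{AC}.

Section 2 collects notation and classical tools, and Section 3 contains the main theorem. The a priori estimates are derived in Section 4 and give the upper bound in Section 5. The travelling wave is built in Section 6. Section 7 contains the lower bounds and completes the proof.

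\section{Preliminaries}
We write $L^q_tL^s_x=L^q(0,T;L^s(\R^3))$, and similarly for Sobolev spaces. We set $\Lambda=(-\Delta)^{1/2}$, $Q=\nabla\Delta^{-1}\dive$ and $P=I-Q$. For $N\in2^{\mathbb Z}$, $h_N$ denotes the Littlewood--Paley piece of $h$ at frequency $N$. Throughout,
\[
\delta=\sqrt\e,\qquad S(t)=e^{-it\Lambda/\delta}.
\]
If $\hat h$ is supported in $\{N/2\le|\xi|\le2N\}$, then
\begin{align}
\|S(t)h\|_{L^{18/5}}&\lesssim N^{13/6}(N|t|/\delta)^{-4/9}\|h\|_{L^1},\label{disp}\\
\|S(\cdot)h\|_{L^{9/2}(\R;L^{18/5})}&\lesssim\delta^{2/9}N^{4/9}\|h\|_{L^2}.\label{str}
\end{align}
Up to scaling, the first is the $L^{18/13}\to L^{18/5}$ dispersive estimate combined with Bernstein's inequality. The second is the Strichartz estimate for the admissible pair $(9/2,18/5)$. See \cite{GV,KT}.

The following facts are needed only in Section 6. Let $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $\mathcal C^k_\mu$ be the weighted H\"older space with norm
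\[
\sup_x\ \langle x\rangle^\mu\,\big\|g\big(x+\tfrac12\langle x\rangle\,\cdot\,\big)\big\|_{C^{k,1/2}(B_1)} .
\]
As in \cite{Ni}, we regard a function of the cylindrical variables $(r,z)$ also as a function on $\R^5=\R^4\times\R$ which is radial in $\R^4$. Thus $\Delta_4=\partial_r^2+3r^{-1}\partial_r$ and $\Delta_5=\Delta_4+\partial_z^2$. We call such a function \emph{symmetric} if it is even in $z$. Let $X$ and $Y$ be the spaces of symmetric functions in $\mathcal C^2_2(\R^5)$ and $\mathcal C^0_4(\R^5)$ respectively. In $\R^5$ we have $|x|^{-3}*\langle x\rangle^{-4}\lesssim\langle x\rangle^{-2}$, so by Schauder estimates $-\Delta_5:X\to Y$ is an isomorphism. For compactly supported $\zeta$ one has (see \cite{Fr,FS})
\begin{equation}\label{green}
r^2(-\Delta_5)^{-1}\zeta=\iint\frac{\sqrt{rr'}}{2\pi}\,
G\Big(\frac{(r-r')^2+(z-z')^2}{rr'}\Big)\,r'\zeta(r',z')\,dr'dz',
\end{equation}
where, as $t\downarrow0$,
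\[
G(t)=\int_0^\pi\frac{\cos\theta\,d\theta}{\sqrt{2-2\cos\theta+t}}=-\tfrac12\log t+\log8-2+O(t|\log t|).
\]

\section{Approximating system and main result}
\begin{definition}
Let $\ue_0,\pe_0\in L^2(\R^3)$ and $\fe\in L^2_tH^{-1}_x$. A \emph{weak solution} of \eqref{AC} is a distributional solution $(\ue,\pe)$ with $\ue\in L^2_tH^1_x$ which is weakly continuous from $[0,T]$ to $L^2$, starts from $(\ue_0,\pe_0)$, and satisfies for all $t\in[0,T]$
\begin{equation}\label{en}
E(t)+\int_0^t\|\nabla\ue\|_{L^2}^2\le E(0)+\int_0^t\langle\fe,\ue\rangle,
\qquad E=\tfrac12\|\ue\|_{L^2}^2+\tfrac\e2\|\pe\|_{L^2}^2 .
\end{equation}
We denote by $\mathcal S_\e(M)$ the set of weak solutions whose data satisfy
\[
\|\ue_0\|_{L^2}+\sqrt\e\,\|\pe_0\|_{L^2}+\|\fe\|_{L^2_tH^{-1}_x}\le M .
\]
\end{definition}
Weak solutions exist for all such data by the Galerkin method, see \cite{DM06,T01}. The energy controls $\ue$ in $L^q_tL^s_x$ for
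\begin{equation}\label{range}
2\le q\le\infty,\qquad 2\le s\le6,\qquad \frac2q+\frac3s\ge\frac32 .
\end{equation}
For these exponents we put
\[
\gamma_1=\frac14-\frac1{2s},\qquad \gamma_2=\frac2{3q}+\frac1s-\frac12,\qquad\gamma=\min\{\gamma_1,\gamma_2\}.
\]

\begin{theorem}\label{main}
Let $M,T>0$ and let $(q,s)$ satisfy \eqref{range}. There are $C,c,\e_0>0$, depending only on $M,T,q,s$, with the following properties.
\begin{itemize}
\item[\bf(i)] For $0<\e\le1$, every solution in $\mathcal S_\e(M)$ satisfies
\[
\|Q\ue\|_{L^q_tL^s_x}\le C\e^\gamma .
\]
\item[\bf(ii)] For $0<\e\le\e_0$, some solution in $\mathcal S_\e(M)$ satisfies
\[
\|Q\ue\|_{L^q_tL^s_x}\ge c\,\e^\gamma .
\]
If $\gamma_1\le\gamma_2$, this solution can be taken with $\fe=0$.
\item[\bf(iii)] For the solutions in {\rm(i)}, $P\ue$ solves the Navier Stokes equations up to an error of order $\e^{1/9}$:
\[
\big\|(\partial_t-\Delta)P\ue+P\big((P\ue\cdot\nabla)P\ue-\fe\big)\big\|_{L^1_tW^{-1,9/7}_x}\le C\e^{1/9}.
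\]
\item[\bf(iv)] For the same solutions, $\nabla\pe+Q\big((P\ue\cdot\nabla)P\ue-\fe\big)$ has norm at most $C\e^{1/9}$ in $H^{-1}_tW^{-2,18/5}_x+L^1_tW^{-1,9/7}_x$.
\end{itemize}
\end{theorem}

The hypotheses of \cite[Theorem 3.3 and Remark 3.4]{DM06} are
\begin{equation}\tag{ID}\label{ID}
\ue_0\to u_0\ \text{ and }\ \sqrt\e\,\pe_0\to0\ \text{ in }L^2,\qquad \fe\to f\ \text{ in }L^2_tH^{-1}_x .
\end{equation}
They are stronger than ours, but they do not lead to a better rate.

\begin{corollary}\label{cor}
Let $(q,s)$ satisfy \eqref{range}. Under \eqref{ID} one has $\|Q\ue\|_{L^q_tL^s_x}=O(\e^\gamma)$. Given any positive function $\theta(\e)\to0$, there is a family of weak solutions which satisfies \eqref{ID} with $u_0=0$ and $f=0$, and for which $\|Q\ue\|_{L^q_tL^s_x}\ge\theta(\e)\e^\gamma$ for all small $\e$.
\end{corollary}

\begin{remark}
When $\gamma_2<\gamma_1$, which for $q=2$ means $s>18/5$, our example uses a force that balances the viscous term. We do not prove that $\gamma_2$ is optimal within the subclass $\fe=0$. When $\gamma=0$, part (ii) shows that convergence can fail for bounded data. Under \eqref{ID}, Corollary \ref{cor} then excludes any rate, but it does not exclude convergence.
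\end{remark}

\section{A priori estimates}
In Sections 4 and 5, $(u,p)\in\mathcal S_\e(M)$ has force $f$, $0<\e\le1$, and implicit constants depend only on $M$ and $T$.

\subsection{Energy estimates}
Let $\rho=\delta p$ and $B(u)=(u\cdot\nabla)u+\frac12(\dive u)u$. From \eqref{en}, Gronwall's lemma and H\"older's inequality we get
\begin{equation}\label{bounds}
\|(u,\rho)\|_{L^\infty_tL^2_x}+\|u\|_{L^2_tH^1_x}+\|B(u)\|_{L^2_tL^1_x}\lesssim1 .
\end{equation}
Put $v=\Lambda^{-1}\dive u$. Then $Qu=-\nabla\Lambda^{-1}v$, and $v$ and $Qu$ have equivalent $L^s$ norms for $1<s<\infty$. By \eqref{AC},
\begin{equation}\label{ac}
\partial_tv-\delta^{-1}\Lambda\rho=g+b,\qquad\partial_t\rho+\delta^{-1}\Lambda v=0,
\end{equation}
where $g=\Delta v+\Lambda^{-1}\dive f$ and $b=-\Lambda^{-1}\dive B(u)$. The bounds \eqref{bounds} and Bernstein's inequality yield
\begin{equation}\label{src}
\begin{aligned}
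\|v_N\|_{L^2_tL^2_x}&\lesssim N^{-1},&\qquad \|g_N\|_{L^2_tL^2_x}&\lesssim1+N,\\
\|b_N\|_{L^2_tL^1_x}&\lesssim1,& \|b_N\|_{L^2_tL^2_x}&\lesssim N^{3/2}.
\end{aligned}
\end{equation}
In particular $v_N,\rho_N\in H^1(0,T;L^2)$, which justifies the computations below. The critical frequency is
\[
N_*=\delta^{-2/3}=\e^{-1/3}.
\]
Below it, the pressure inherits the dissipation of the velocity. To see this we use a compensating term in the manner of Shizuta and Kawashima \cite{SK}.

\begin{lemma}\label{ldiss}
If $1\le N\le N_*$, then $\|\rho_N\|_{L^2_tL^2_x}\lesssim N^{-1}$.
\end{lemma}
\begin{proof}
By \eqref{ac},
\[
\|\Lambda\rho_N\|_{L^2}^2=\delta\frac d{dt}\langle v_N,\Lambda\rho_N\rangle+\|\Lambda v_N\|^2_{L^2}-\delta\langle g_N+b_N,\Lambda\rho_N\rangle .
\]
Integrate in time. The boundary terms are $O(\delta N)=O(1)$, and $\delta\|g_N+b_N\|_{L^2_tL^2_x}\lesssim\delta N^{3/2}\le1$. Young's inequality gives $\|\Lambda\rho_N\|_{L^2_tL^2_x}\lesssim1$.
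\end{proof}

\subsection{Acoustic wave equation}
The function $w=v+i\rho$ solves
\begin{equation}\label{wave}
\partial_tw+i\delta^{-1}\Lambda w=g+b .
\end{equation}

\begin{lemma}\label{lwin}
Let $\tau>0$ and $L=N\tau/\delta$. If $I=[t_0,t_1]\subset[0,T]$ has length at most $2\tau$, then
\begin{align*}
\|w_N\|_{L^2(I;L^{18/5})}\lesssim{}&N^{2/3}L^{-2/9}\big(\tau^{1/2}\|w_N(t_0)\|_{L^2}+\tau\|g_N\|_{L^2(I;L^2)}\big)\\
&+\delta N^{7/6}L^{5/9}\|b_N\|_{L^2(I;L^1)} .
\end{align*}
\end{lemma}
\begin{proof}
Write Duhamel's formula from $t_0$. By \eqref{str} and H\"older's inequality in time, a free wave of frequency $N$ and unit $L^2$ norm has norm in $L^2(I;L^{18/5})$ at most
\[
C\tau^{5/18}\delta^{2/9}N^{4/9}=C\tau^{1/2}N^{2/3}L^{-2/9}.
\]
Together with Minkowski's inequality, this bounds the contributions of $w_N(t_0)$ and $g_N$. For $b_N$ we use \eqref{disp}, Young's convolution inequality in time, and
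\[
\int_0^{2\tau}N^{13/6}(Nt/\delta)^{-4/9}dt\lesssim\delta N^{7/6}L^{5/9}.\qedhere
\]
\end{proof}

\section{Strong convergence}
All the upper bounds in Theorem \ref{main} follow from one estimate.

\begin{proposition}\label{pup}
One has $\|Qu\|_{L^2_tL^{18/5}_x}\lesssim\delta^{2/9}=\e^{1/9}$.
\end{proposition}
\begin{proof}
We sum the norms of the $v_N$ over three ranges of frequencies.

For $N>N_*$, Bernstein's inequality and \eqref{src} give $\|v_N\|_{L^2_tL^{18/5}_x}\lesssim N^{-1/3}$. The sum is $O(N_*^{-1/3})=O(\delta^{2/9})$.

For $N<1$, Lemma \ref{lwin} with $\tau=T$ gives
\[
\|w_N\|_{L^2_tL^{18/5}_x}\lesssim\delta^{2/9}N^{4/9}+\delta^{4/9}N^{31/18},
\]
and the sum is again $O(\delta^{2/9})$.

For $1\le N\le N_*$, choose
\[
L=\min\big\{(\delta N^{3/2})^{-9/7},\,(\delta N)^{-1}\big\},\qquad\tau=\delta L/N\le N^{-2}.
\]
Cover $[0,T]$ by the nonempty intervals $I_j=[j\tau,(j+1)\tau]\cap[0,T]$, $j\ge0$. Let $t_0=0$. For $j\ge1$ pick $t_j\in I_{j-1}$ such that $\tau\|w_N(t_j)\|_{L^2}^2\le\|w_N\|^2_{L^2(I_{j-1};L^2)}$. By \eqref{src} and Lemma \ref{ldiss},
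\[
\sum_j\tau\|w_N(t_j)\|_{L^2}^2\lesssim\tau+N^{-2}\lesssim N^{-2},\qquad
\tau\|g_N\|_{L^2_tL^2_x}\lesssim N^{-1}.
\]
Apply Lemma \ref{lwin} between $t_j$ and the right endpoint of $I_j$. These intervals have bounded overlap, so summing the squares gives
\[
\|w_N\|_{L^2_tL^{18/5}_x}\lesssim N^{-1/3}\big(L^{-2/9}+\delta N^{3/2}L^{5/9}\big)\le2N^{-1/3}L^{-2/9}.
\]
By the choice of $L$, and since $\delta N^{3/2}=(N/N_*)^{3/2}$,
\[
N^{-1/3}L^{-2/9}\le N^{-1/3}\big((N/N_*)^{3/7}+(\delta N)^{2/9}\big)
=\delta^{2/9}\big((N/N_*)^{2/21}+N^{-1/9}\big).
\]
The sum over the dyadic $N\in[1,N_*]$ is $O(\delta^{2/9})$.
\end{proof}

\section{Travelling waves}
The goal of this section is the following result.

\begin{theorem}\label{ttw}
There exist $a>0$, a vector field $U$ and a function $\Pi$, both in $C^1\cap W^{1,\infty}\cap H^1(\R^3)$, such that
\begin{equation}\label{tw}
((U-ae_3)\cdot\nabla)U+\tfrac12(\dive U)U+\nabla\Pi=0,\qquad\dive U=a\,\partial_3\Pi\not\equiv0 .
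\end{equation}
\end{theorem}

The solution is a perturbation of a thin incompressible vortex ring. The difficulty is that the term $\frac12(\dive U)U$ creates vorticity everywhere, including near the stagnation points of the flow. We first remove this term by a change of unknowns and a stretching of Prandtl--Glauert type.

\subsection{Reduction to a transport equation}
\begin{lemma}\label{lred}
Let $\kappa>0$. Let $V$ be a nonconstant vector field with $V+c'e_3\in\mathcal C^1_2(\R^3)$ for some $c'>0$, and with $\kappa\|V\|_\infty\le\frac12$. Put $\sigma=(1-\kappa V_3)^{-1}$. If
\begin{equation}\label{red}
\dive(\sigma^3V)=0,\qquad\curl\big(\sigma^2(V\cdot\nabla)V\big)=0,
\end{equation}
then the conclusion of Theorem \ref{ttw} holds.
\end{lemma}
\begin{proof}
Write $\sigma^2(V\cdot\nabla)V=-\nabla\pi$. This field is $O(|x|^{-3})$, so we may take $\pi=O(|x|^{-2})$. Let $W=\sigma V$. Since $\nabla\sigma=\kappa\sigma^2\nabla V_3$,
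\[
\dive W=-2V\cdot\nabla\sigma=2\kappa\,\partial_3\pi,\qquad
(W\cdot\nabla)W+\tfrac12(\dive W)W=\sigma^2(V\cdot\nabla)V=-\nabla\pi .
\]
At infinity $W\to-ke_3$, where $k=c'/(1+\kappa c')$. Set $\beta=(1-\kappa k)^{-1/2}$ and $A=\operatorname{diag}(1,1,\beta)$, and define
\[
a=\beta k,\qquad U(x)=AW(A^{-1}x)+ae_3,\qquad\Pi(x)=\pi(A^{-1}x).
\]
Then $\dive U=2\kappa\beta\,\partial_3\Pi$. The left side of the first equation in \eqref{tw} equals
\[
(I-A^2)\nabla\Pi+\tfrac a2(\dive U)e_3=(1-\beta^2+\kappa k\beta^2)\,\partial_3\Pi\,e_3=0 .
\]
Replacing $(U,\Pi,a)$ by $(\nu U,\nu^2\Pi,\nu a)$ with $\nu^2=2\kappa/k$ preserves this equation and gives $\dive U=a\,\partial_3\Pi$. The decay of $V+c'e_3$ and of $\pi$ gives $U,\Pi\in H^1$.

Suppose that $\dive U\equiv0$. Then $\partial_3\pi=0$, so $\pi=0$, and $V$ is constant along its own trajectories. A trajectory on which $V\ne0$ goes to infinity. Hence $V$ takes only the values $0$ and $-c'e_3$, which is impossible because $V$ is continuous and nonconstant.
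\end{proof}

We solve \eqref{red} with axisymmetric fields without swirl. For $\Phi\in X$ and $c>0$ let
\begin{equation}\label{psi}
\psi=r^2\Big(\Phi-\frac c2\Big),\qquad
m_r=-\frac{\partial_z\psi}r=-r\partial_z\Phi,\qquad m_z=\frac{\partial_r\psi}r=2\Phi+r\partial_r\Phi-c .
\end{equation}
The field $m=m_re_r+m_ze_3$ is divergence free and tangent to the level sets of $\psi$, and $m+ce_3\in\mathcal C^1_2(\R^3)$. Let $n(t)$ be the analytic solution of $n=(1-tn)^3$ near $t=0$ with $n(0)=1$. For small $\kappa$ we define
\[
V=n(\kappa m_z)\,m .
\]
Then $\sigma=n^{-1/3}$ and $\sigma^3V=m$, so the first equation in \eqref{red} holds. Put
\[
\omega=\partial_zV_r-\partial_rV_z,\qquad\zeta=\frac\omega{r\sigma},\qquad J=\partial_rV_r\,\partial_zV_z-\partial_zV_r\,\partial_rV_z .
\]
In $(r,z)$ components, $(V\cdot\nabla)V=\omega\,(V_z,-V_r)+\frac12\nabla|V|^2$. We also have $\sigma^2\omega V=r\zeta m$ and $\nabla\sigma^2=2\kappa\sigma^3\nabla V_z$. Hence the only nonzero component of the curl in \eqref{red} is
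\[
\partial_r(r\zeta m_r)+\partial_z(r\zeta m_z)+2\kappa m_rJ .
\]
The axis has codimension two, so it is removable for bounded curl free fields. The second equation in \eqref{red} therefore amounts to
\begin{equation}\label{vort}
m\cdot\nabla\zeta=-2\kappa\,\frac{m_r}r\,J\qquad\text{in }\mathcal D'(\{r>0\}),
\end{equation}
where $m\cdot\nabla\zeta$ means $\dive(\zeta m)$. Next, $\partial_zm_r-\partial_rm_z=-r\Delta_5\Phi$ and $\partial_rm_z=r\Delta_4\Phi$. This gives
\begin{equation}\label{zeta}
\zeta=-n^{4/3}\Delta_5\Phi-\kappa n^{1/3}n'\big(\partial_z\Phi\,\partial_zm_z+m_z\Delta_4\Phi\big)=:-\Delta_5\Phi+\kappa\mathcal E .
\end{equation}
The functions $\mathcal E$ and $J$ are symmetric. For $(\Phi,c)$ in a bounded set they are bounded in $Y$ and in $\mathcal C^0_6$ respectively, uniformly for small $\kappa$.

\subsection{An incompressible vortex ring}
Thin steady rings were constructed by Fraenkel \cite{Fr}. For the analysis of their linearization, see also \cite{CQYZZ}. We need several specific properties, so we include a proof along these classical lines.

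\begin{lemma}\label{lring}
There exist a disc $D\Subset\{r>0\}$ centred on $\{z=0\}$, a function $F\in C^\infty(\R)$ vanishing on $(-\infty,0]$, and a zero $\mathbf x_0=(\Phi_0,c_0,\lambda_0)\in X\times\R^2$ of
\[
\mathcal F(\Phi,c,\lambda)=\Phi-(-\Delta_5)^{-1}\big[\mathbf 1_DF(\psi-\lambda)\big]
\]
with the following properties.
\begin{itemize}
\item[\bf(a)] $c_0>0$, $\psi_0<\lambda_0$ on $\partial D$, and $2\Phi_0(0,z)<c_0$ for all $z$.
\item[\bf(b)] $\partial_z\Phi_0<0$ for $z>0$, and $\partial_z^2\Phi_0<0$ for $z=0$.
\item[\bf(c)] $|\partial_r\psi_0|+|\partial_r^2\psi_0|>0$ on $\{z=0,\ r>0\}$.
\item[\bf(d)] $\mathcal F'(\mathbf x_0):X\times\R^2\to X$ is onto.
\end{itemize}
\end{lemma}
Since $\psi_0<\lambda_0$ on $\partial D$, the map $\mathcal F$ is smooth near $\mathbf x_0$.
\begin{proof}
\emph{Step 1: the planar problem.} On $\R^2$ let $\mathcal K$ be convolution with $-\frac1{2\pi}\log|y|$. Put $\Omega=e^{-1/(1-|y|^2)}\mathbf 1_{|y|<1}$ and $\phi_*=\mathcal K\Omega$. The function $\phi_*$ vanishes for $|y|=1$, and it is a smooth function of $|y|^2$ with strictly negative derivative. Hence $\Omega=F_*(\phi_*)$ for a smooth nondecreasing $F_*$ which vanishes on $(-\infty,0]$.

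Let $D=\{|y|<2\}$, and let $C_e$ be the space of continuous functions on $\overline D$ which are even in $y_2$. The map
\[
\mathcal G(\phi,\tilde c,\tilde\lambda)=\phi-\mathcal K[\mathbf 1_DF_*(\phi)]+\tilde c\,y_1+\tilde\lambda
\]
from $C_e\times\R^2$ to $C_e$ vanishes at $(\phi_*,0,0)$, and its derivative there is Fredholm. We claim that this derivative is onto.

An even measure $\mu$ which annihilates its range satisfies $\mu=F_*'(\phi_*)\mathcal K\mu$ and $\int d\mu=\int y\,d\mu=0$. So $\varphi=\mathcal K\mu$ is a smooth solution of $-\Delta\varphi=F_*'(\phi_*)\varphi$ on $\R^2$, with $\varphi=O(|y|^{-2})$. Let $\varphi_j(\varrho)$, $\varrho=|y|$, be its angular Fourier coefficients. For $j=0,1$ they vanish on $\varrho>1$ by harmonicity and decay, hence everywhere by uniqueness for ordinary differential equations. For $j\ge2$ write $\varphi_j=eh$, where $e=-\partial_\varrho\phi_*>0$ solves the equation of the mode $j=1$. Then
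\[
-(\varrho e^2h')'+(j^2-1)\varrho^{-1}e^2h=0 ,
\]
with $h=O(\varrho^{j-1})$ at $0$ and $h=O(\varrho^{1-j})$ at infinity. Multiplying by $h$ and integrating gives $h=0$. Thus $\mu=0$, and the claim follows.

\emph{Step 2: large radius.} Let $r=R+y_1$, $z=y_2$, $F(t)=R^{-1}F_*(t/R)$ and $\phi=(\psi-\lambda)/R$. By \eqref{green}, the equation $\mathcal F=0$ reduces to
\begin{equation}\label{onD}
\phi-\int_Dk_R(\cdot,y')F_*(\phi(y'))\,dy'+\frac{c\,r^2}{2R}+\frac\lambda R=0\quad\text{on }\overline D,
\end{equation}
where $k_R=\frac{r^{1/2}r'^{3/2}}{2\pi R^2}G\big(\frac{|y-y'|^2}{rr'}\big)$. The expansion of $G$ gives
\[
2\pi k_R=-\log|y-y'|+\frac{\log R}{2R}\,y_1+d_R(y')+O\Big(\frac{1+|\log|y-y'||}R\Big)
\]
with $d_R$ independent of $y$. Put
\[
\tilde c=c-\frac{\log R}{4\pi R}\int_DF_*(\phi),
\]
and collect all the terms independent of $y$ in $\tilde\lambda$. This is a smooth invertible change of the unknowns. It turns the left side of \eqref{onD} into $\mathcal G$ plus a map which, together with its derivative, is $O(1/R)$ on bounded sets.

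By Step 1 and the contraction principle, for large $R$ there is a solution $(\phi,\tilde c,\tilde\lambda)=(\phi_*,0,0)+O(1/R)$ at which the linearization of \eqref{onD} is onto. In $D$ it satisfies
\[
-\Delta\phi+r^{-1}\partial_1\phi=(r/R)^2F_*(\phi).
\]
So $\phi$ is smooth, and $\phi\to\phi_*$ in $C^2(|y|\le3/2)$ as $R\to\infty$. The function $\zeta_0=R^{-1}\mathbf 1_DF_*(\phi)$ is smooth and supported in $|y|<3/2$. We take $\Phi_0=(-\Delta_5)^{-1}\zeta_0$, with the corresponding values $c_0,\lambda_0$ of $c,\lambda$.

\emph{Step 3: the properties, for a fixed large $R$.} We have $c_0\gtrsim R^{-1}\log R$. The Newton kernel of $\R^5$ gives $\Phi_0(0,z)\lesssim\iint\zeta_0\,dr\,dz\lesssim R^{-1}$. Since also $\phi<0$ on $\partial D$, (a) holds.

By evenness and $C^2$ convergence, $\partial_z\zeta_0\le0$ for $z>0$. Thus $-\partial_z\Phi_0\not\equiv0$ is superharmonic in the half space $\{z>0\}$ of $\R^5$, and it vanishes on the boundary and at infinity. The strong maximum principle and Hopf's lemma give (b).

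Property (c) holds for $|y_1|\le3/2$ by $C^2$ convergence. At the other points of $\{z=0,\ r>0\}$ we have $\partial_r^2\psi_0-r^{-1}\partial_r\psi_0=-\partial_z^2\psi_0>0$ by (b).

For (d), let $H\in X$, and let $(\dot\phi,\dot c,\dot\lambda)$ solve the linearization of \eqref{onD} with right side $r^2H/R$. The equation shows that $\dot\phi\in C^1(\overline D)$. Then $\dot\Phi=H+(-\Delta_5)^{-1}[R^{-1}\mathbf 1_DF_*'(\phi)\dot\phi]$ belongs to $X$, and $\mathcal F'(\mathbf x_0)(\dot\Phi,\dot c,\dot\lambda)=H$.
\end{proof}

\subsection{The transport equation}
The factor $m_r$ in \eqref{vort} allows us to use $r$ as the parameter along the streamlines. In this way no H\"older regularity is lost at the stagnation points.

\begin{lemma}\label{ltr}
There is a neighbourhood $\mathcal U$ of $(\Phi_0,c_0)$ in $X\times\R$ with the following property. For $(\Phi,c)\in\mathcal U$ and symmetric $J\in\mathcal C^0_6$, the equation
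\[
m\cdot\nabla Z=\frac{m_r}r\,J\qquad\text{in }\mathcal D'(\{r>0\})
\]
has a solution $Z\in Y$ with $\|Z\|_Y\le C\|J\|_{\mathcal C^0_6}$. On bounded subsets of $\mathcal U\times\mathcal C^0_6$, the value of $Z$ at each point depends continuously on $(\Phi,c,J)$ in the topology of $C^2_{loc}\times\R\times C^0_{loc}$.
\end{lemma}
\begin{proof}
We construct $Z$ on $z\ge0$ and extend it evenly, which is consistent with the parities of $m$ and $J$. The function $Z$ will be continuous, and it will solve the equation along the trajectories of $m$ away from finitely many straight lines. It is then a distributional solution.

\emph{Step 1: geometry.} By (a), for $(\Phi_0,c_0)$ the function $m_z$ is negative on the axis, and it tends to $-c_0$ at infinity. For $\mathcal U$ small there are therefore $c_1>0$ and a compact set $K_0\subset\{r>0\}$ such that $m_z\le-c_1$ outside $K_0$.

Choose $\chi_0,\chi\in C_0^\infty(\{r>0\})$ with $\chi_0=1$ near $K_0$, $\chi=1$ near the support of $\chi_0$, and $\partial_z\chi=0$ near $z=0$. Let the support of $\chi$ lie in $K_1=(r_0,r_1)\times(-z_1,z_1)$, with $r_0>0$. Since $\psi_0\to-\infty$ as $r\to\infty$, there is $r_2>r_1$ such that, for $\mathcal U$ small,
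\begin{equation}\label{r2}
\max_{|z|\le z_1}\psi(r_2,z)<\inf_{K_1}\psi .
\end{equation}
Let $K=[r_0,r_2]\times[0,z_1]$. After shrinking $\mathcal U$ again we have, uniformly in $\mathcal U$,
\begin{equation}\label{geo}
C^{-1}z\le-\partial_z\psi\le Cz\ \text{ on }K,\qquad
\sup_{\ell\in\R}\int_{r_0}^{r_2}|\psi(r,0)-\ell|^{-1/4}dr\le C .
\end{equation}
The first bound follows from (b) and evenness. For the second, (c) allows us to divide $[r_0,r_2]$ into finitely many intervals, on each of which $|\partial_r\psi(\cdot,0)|$ or $|\partial_r^2\psi(\cdot,0)|$ is bounded below uniformly in $\mathcal U$. So the set where $|\psi(r,0)-\ell|\le t$ has measure at most $Ct^{1/2}$, and the bound follows.

\emph{Step 2: the outer part.} Let $\Theta=-(1-\chi_0)\partial_z\Phi/m_z$, so that $r\Theta=(1-\chi_0)m_r/m_z$. The function $r\Theta$ vanishes on the axis and is $O(\langle x\rangle^{-2})$, and its gradient is $O(\langle x\rangle^{-3})$. Consider the characteristic
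\[
\frac{d\varrho}{dz'}=\varrho\,\Theta(\varrho,z'),\qquad\varrho(z)=r .
\]
It remains in $\varrho\ge0$ and at a bounded distance from $r$. It is Lipschitz in $(r,z)$, uniformly in $z'$. Define
\[
Z_1(r,z)=-\int_z^\infty(\Theta J)(\varrho(z'),z')\,dz' .
\]
Then $m\cdot\nabla Z_1=m_rJ/r$ outside the support of $\chi_0$. The $C^{1/2}$ norm of $\Theta J$ on the unit ball around $x$ is at most $C\langle x\rangle^{-9}\|J\|_{\mathcal C^0_6}$. The corresponding norm of $Z_1$ is therefore at most $C\langle x\rangle^{-8}\|J\|_{\mathcal C^0_6}$. Hence $\|Z_1\|_Y\le C\|J\|_{\mathcal C^0_6}$.

\emph{Step 3: the inner part.} We look for $Z=(1-\chi)Z_1+Z_2$. The equation for $Z_2$ is
\[
m\cdot\nabla Z_2=m_rh,\qquad h=\frac{\chi J}r+Z_1\Big(\partial_r\chi+\frac{m_z}{m_r}\partial_z\chi\Big).
\]
The function $h$ is supported in $K_1$. By \eqref{geo} and the choice of $\chi$, we have $\|h\|_{C^{1/2}(K)}\le C\|J\|_{\mathcal C^0_6}$.

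For $r\in[r_0,r_2]$ and $\ell\in\R$, let $\eta(r,\ell)$ be the unique $z\in[0,z_1]$ which minimizes $|\psi(r,z)-\ell|$. Set
\[
\mathcal H(r,\ell)=\int_{r_0}^rh(r',\eta(r',\ell))\,dr',\qquad Z_2(r,z)=\mathcal H(r,\psi(r,z))\ \text{ on }K .
\]
Along a trajectory of $m$, the function $\psi$ is constant and $\dot r=m_r$. Since $\eta(r,\psi(r,z))=z$, the equation for $Z_2$ holds in the interior of $K$.

Clearly $Z_2=0$ for $r=r_0$. It also vanishes for $z=z_1$, because there $\partial_r\psi=rm_z<0$, so that $\eta=z_1$ throughout the integral. For $r=r_2$, \eqref{r2} gives $\eta=z_1$ when $r'\le r_1$, so again $Z_2=0$. We may thus extend $Z_2$ by zero to the rest of $\{z\ge0\}$.

It remains to estimate $\mathcal H$. It is Lipschitz in $r$. By \eqref{geo}, the map $z\mapsto(\psi(r,0)-\psi(r,z))^{1/2}$ has derivative bounded below by a positive constant. So $\eta(r,\ell)$ is a uniformly Lipschitz function of $(\psi(r,0)-\ell)_+^{1/2}$. The elementary inequality $|t_+^{1/2}-\tilde t_+^{\,1/2}|\le|t-\tilde t|\,|t|^{-1/2}$ then gives
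\[
|\eta(r,\ell)-\eta(r,\tilde\ell)|\le C|\ell-\tilde\ell|\,|\psi(r,0)-\ell|^{-1/2}.
\]
By the second bound in \eqref{geo},
\[
|\mathcal H(r,\ell)-\mathcal H(r,\tilde\ell)|\le C\|h\|_{C^{1/2}(K)}|\ell-\tilde\ell|^{1/2}.
\]
Hence $\|Z_2\|_Y\le C\|J\|_{\mathcal C^0_6}$.

Finally, $\varrho$ and $\eta$ depend continuously on $(\Phi,c)$ in the stated topology. The continuity of $Z$ follows from the explicit formulas by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{ttw}}
Write $\mathcal F'(\mathbf x_0)(H,0,0)=H-\mathcal AH$. The term $\mathcal AH$ depends only on $H|_D$, and $\|\mathcal AH\|_X\le C\|H\|_{C^1(\overline D)}$. So $\mathcal A$ is compact, and by (d) the Fredholm operator $\mathcal F'(\mathbf x_0)$ has a bounded right inverse $\mathcal R_0$. Then
\[
\mathcal RH=(H,0,0)+\mathcal R_0\mathcal AH
\]
is another bounded right inverse, and it is also continuous for $C^2_{loc}$ convergence.

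On the ball $\mathcal B=\{\|H\|_X\le\vartheta\}$, with $\vartheta$ small, define
\[
\mathcal T(H)=H-\mathcal F(\mathbf x_0+\mathcal RH)-\kappa(-\Delta_5)^{-1}(\mathcal E+2Z).
\]
Here $\mathcal E$ and $J$ are computed from $(\Phi,c,\lambda)=\mathbf x_0+\mathcal RH$, and $Z$ is given by Lemma \ref{ltr}. We have $\|\mathcal T(H)\|_X\le C(\vartheta^2+\kappa)$. So $\mathcal T$ maps $\mathcal B$ into itself if first $\vartheta$ and then $\kappa>0$ are chosen small.

In the topology of $C^2_{loc}$, the set $\mathcal B$ is convex and compact. The map $\mathcal T$ is continuous in this topology. Indeed, along a convergent sequence the functions $\mathbf 1_DF(\psi-\lambda)$, $\mathcal E$ and $Z$ are bounded in $Y$ and converge pointwise. Their Newton potentials then converge pointwise and are bounded in $X$, so they converge in $C^2_{loc}$.

The Schauder--Tychonoff theorem provides a fixed point. By \eqref{zeta}, it satisfies
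\[
\zeta=\mathbf 1_DF(\psi-\lambda)-2\kappa Z .
\]
The first term is constant along the trajectories of $m$, because it vanishes near $\partial D$. Therefore \eqref{vort} holds, and so does \eqref{red}. The field $V$ is uniformly close to the nonconstant field $m$ of Lemma \ref{lring}, hence it is nonconstant. Lemma \ref{lred} completes the proof.\qed

\section{Optimality of the rate}
\subsection{Lower bounds}
The first example is Knapp's wave packet from restriction theory, see \cite{St}.

\begin{proposition}\label{pk}
For small $\e$ there is a solution in $\mathcal S_\e(M)$ with $\fe=0$ and $\|Q\ue\|_{L^q_tL^s_x}\ge c\,\e^{\gamma_1}$.
\end{proposition}
\begin{proof}
Write $x=(x',x_3)$. Fix $h$ with $\|h\|_{L^2}=1$ and $\hat h\in C_0^\infty(\{|\xi'|<1,\ 1<\xi_3<2\})$. Put
\[
h_\delta(x)=\delta^{1/2}h(\delta^{1/2}x',x_3),\qquad H(t)=S(t)h_\delta .
\]
On the support of $\hat h$, the phase $\delta^{-1}\big((\delta|\xi'|^2+\xi_3^2)^{1/2}-\xi_3\big)$ and all its derivatives are bounded uniformly in $\delta$. Hence
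\[
H(t,x)=\delta^{1/2}h_{\delta,t}(\delta^{1/2}x',x_3-t/\delta),
\]
where $h_{\delta,t}$ is bounded in the Schwartz class for $t\le T$. Consequently, if $s'$ is the conjugate exponent of $s$,
\[
\|H\|_{L^{s'}}\lesssim\delta^{\frac1s-\frac12},\qquad
\|\nabla\Lambda^{-1}H\|_{L^\infty}\lesssim\|\hat H\|_{L^1}\lesssim\delta^{1/2},\qquad\|\Delta H\|_{L^2}\lesssim1 .
\]
Moreover $\|\re H\|_{L^2}^2=\frac12$, because $\hat H$ is supported in an open half space.

Let $\mu=M/2$. Take any unforced weak solution with $Pu_0=0$ and $w(0)=\mu h_\delta$. It belongs to $\mathcal S_\e(M)$, and $\|w(t)\|_{L^2}\le\mu$ by \eqref{en}. Testing \eqref{wave} with $H$ and using \eqref{bounds}, we get $|\langle w(t),H(t)\rangle-\mu|\le C(t+\delta^{1/2})$. Therefore
\[
\|w(t)-\mu H(t)\|_{L^2}^2\le2\mu^2-2\mu\re\langle w(t),H(t)\rangle\le C(t+\delta^{1/2}).
\]
So there is $t_*\in(0,T]$, independent of $\delta$, such that $\langle v(t),\re H(t)\rangle\ge\mu/4$ for $t\le t_*$ and $\delta$ small. By H\"older's inequality, $\|v(t)\|_{L^s}\gtrsim\delta^{\frac12-\frac1s}=\e^{\gamma_1}$ on $[0,t_*]$.
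\end{proof}

\begin{proposition}\label{pr}
For small $\e$ there is a solution in $\mathcal S_\e(M)$ with $\|Q\ue\|_{L^q_tL^s_x}\ge c\,\e^{\gamma_2}$.
\end{proposition}
\begin{proof}
Take $(U,\Pi,a)$ from Theorem \ref{ttw}. Let $\alpha=\mu\e^{1/3}$, with $\mu>0$ to be fixed. For $0\le t\le\alpha^2<T$ put
\[
\ue=\frac1\delta\,U\Big(\frac{x-ate_3/\delta}\alpha\Big),\qquad
\pe=\frac1{\delta^2}\,\Pi\Big(\frac{x-ate_3/\delta}\alpha\Big),\qquad\fe=-\Delta\ue .
\]
By \eqref{tw} this solves \eqref{AC}. The energy is constant and $\langle\fe,\ue\rangle=\|\nabla\ue\|_{L^2}^2$, so \eqref{en} holds with equality. We continue the solution on $[\alpha^2,T]$ by any unforced weak solution. Then
\[
\|\ue_0\|_{L^2}+\delta\|\pe_0\|_{L^2}+\|\fe\|_{L^2_tH^{-1}_x}
\le\frac{\alpha^{3/2}}\delta\big(\|U\|_{L^2}+\|\Pi\|_{L^2}+\|\nabla U\|_{L^2}\big).
\]
Since $\alpha^{3/2}/\delta=\mu^{3/2}$, this is at most $M$ for a suitable $\mu$ independent of $\e$. Finally
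\[
\|Q\ue\|_{L^q_tL^s_x}\ge\delta^{-1}\alpha^{\frac2q+\frac3s}\|QU\|_{L^s}=\mu^{\frac2q+\frac3s}\|QU\|_{L^s}\,\e^{\gamma_2},
\]
and $QU\ne0$ because $\dive U\not\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
{\bf(i)} By \eqref{bounds}, $Q\ue$ is bounded in $L^2_tL^2_x$, $L^2_tL^6_x$ and $L^\infty_tL^2_x$. Interpolating Proposition \ref{pup} with the first two bounds gives \eqref{new}, which is the case $q=2$. Every point $(1/q,1/s)$ allowed by \eqref{range} lies on a segment joining $(0,1/2)$ to a point $(1/2,1/s_0)$ with $2\le s_0\le6$. Both $\gamma_1$ and $\gamma_2$ are affine in $(1/q,1/s)$ and vanish at $(0,1/2)$. Interpolation with the third bound therefore gives the general case.

{\bf(ii)} Use Proposition \ref{pk} if $\gamma_1\le\gamma_2$, and Proposition \ref{pr} otherwise.

{\bf(iii)} We drop the superscript $\e$ and put
\[
\mathcal N=B(u)-(Pu\cdot\nabla)Pu=\tfrac12(Qu\cdot\nabla)u+\sum_j\partial_j\big((Pu)_j\,Qu+\tfrac12(Qu)_j\,u\big).
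\]
Since $\frac5{18}+\frac12=\frac79$, Proposition \ref{pup} gives
\[
\|\mathcal N\|_{L^1_tW^{-1,9/7}_x}\lesssim\|Qu\|_{L^2_tL^{18/5}_x}\|u\|_{L^2_tH^1_x}\lesssim\e^{1/9}.
\]
The expression in (iii) equals $-P\mathcal N$, and $P$ is bounded on $W^{-1,9/7}$.

{\bf(iv)} The expression in (iv) equals $-(\partial_t-\Delta)Qu-Q\mathcal N$. The first term is controlled by Proposition \ref{pup}, and the second as in (iii).

The first assertion of Corollary \ref{cor} follows from (i). For the second, apply (ii) with $M=1/j$ to obtain constants $c_j,\e_j>0$. Let $j(\e)\to\infty$ so slowly that $\e\le\e_{j(\e)}$ and $\theta(\e)\le c_{j(\e)}$ for small $\e$. The corresponding solutions have the required properties.\qed

\end{document}
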